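\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}
\setenumerate{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}

\title{On equationally Noetherian extensions of linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every extension of a finitely generated linear group, or of a locally free group, by a virtually nilpotent group is equationally Noetherian. The corresponding statement was known for abelian kernels, and for cyclic extensions of finitely generated free groups. It follows that ascending HNN-extensions of finitely generated linear groups are equationally Noetherian, and that the free-by-cyclic groups form an equationally Noetherian family. The main tool is a Ritt--Raudenbush basis theorem for actions of polycyclic groups.

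M.~Valiunas has stated that for an abelian kernel the quotient may be any polycyclic group. We show that his argument applies only to virtually nilpotent quotients and that, if Schinzel's Hypothesis~H holds, the statement fails for every other polycyclic quotient. Two unconditional examples show that the kernel cannot be an arbitrary linear group and that the quotient cannot be an arbitrary metabelian group.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Linear groups are equationally Noetherian by Hilbert's basis theorem \cite[Theorem B1]{bmr}, but the property is easily lost in an extension: the wreath product $S_3 \wr \Z$ does not have it \cite{bmro}. This paper asks which extensions keep it. We treat a large class of kernels, and for this class we identify the right condition on the quotient.

We use the terminology of \cite{gh,val}. A \emph{system of equations} is a subset $S$ of a free group $F_n$ of finite rank, and $V_G(S) \subseteq G^n$ is the set of its solutions in a group $G$. A family $\mathcal{G}$ of groups is \emph{equationally Noetherian} if each system $S$ has a finite subset $S_0$ with $V_G(S_0) = V_G(S)$ for all $G \in \mathcal{G}$ at once. A group $G$ is equationally Noetherian if the family $\{G\}$ is. `Linear' means linear over a field, and in an extension of $N$ by $P$ the kernel is $N$.

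\subsection{Extensions}

The closest earlier results are the following.

\begin{description}
\item[Abelian kernels] R.~M.~Bryant \cite{bryant} proved that finitely generated abelian-by-nilpotent groups are equationally Noetherian. In response to a question of Bryant, M.~Valiunas \cite[Theorem 1.3]{val} stated the same for all abelian-by-polycyclic groups. His proof is valid when the quotient is virtually nilpotent, but not otherwise: see Section~\ref{ss:intro-ex}.

\item[Free kernels] M.~Kudlinska and Valiunas \cite{kv} proved that each group $F_m \rtimes \Z$, with $m$ finite, is equationally Noetherian. They use train tracks, relative hyperbolicity and the work of D.~Groves and M.~Hull \cite{gh} on acylindrical actions.

\item[Linear kernels] On the side of residual finiteness, A.~Borisov and M.~Sapir \cite{bs} proved that ascending HNN-extensions of finitely generated linear groups are residually finite. These groups need not be linear \cite{ds}.
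\end{description}

Our main result covers all three kinds of kernel. The extension need not split, and neither $G$ nor $G/N$ need be finitely generated.

\begin{thm} \label{t:main}
Let $N \unlhd G$, with $G/N$ virtually nilpotent. Then $G$ is equationally Noetherian in each of the following cases:
\begin{enumerate}
\item $N$ is a finitely generated linear group or, more generally, a directed union of subgroups isomorphic to a fixed finitely generated linear group;
\item $N$ is locally free;
\item $N$ is abelian.
\end{enumerate}
\end{thm}

Cases (i) and (ii) are the new ones. All three follow from a statement about families. For an algebraically closed field $k$ and $r \geq 1$, let $\OO_r(N)$ be the commutative $k$-algebra generated by the entries of $r \times r$ matrices $\rho(x)$, $x \in N$, subject to the relations $\det \rho(x) = 1$ and $\rho(xy) = \rho(x)\rho(y)$. Thus $k$-algebra homomorphisms $\OO_r(N) \to B$ correspond to representations $N \to SL_r(B)$.

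\begin{defn}
A group $N$ is \emph{$(r,d)$-tame} over $k$ if
\begin{enumerate}[label=(T\arabic*)]
\item \label{T1} $\OO_r(N)$ has at most $d$ minimal prime ideals; and
\item \label{T2} for every non-trivial $x \in [N,N]$, some entry of $\rho(x)-I$ is not nilpotent.
\end{enumerate}
It is \emph{$(r,d)$-tame} if this holds for some $k$, and \emph{tame} if it holds for some $k$, $r$ and $d$.
\end{defn}

Condition \ref{T2} says that $x$ survives in a representation $N \to SL_r(K)$ for some field $K \supseteq k$. The kernels in Theorem~\ref{t:main} are all tame (Lemma~\ref{l:tame}). Write $\NN_{c,e}$ for the family of groups that have a $c$-step nilpotent normal subgroup of index at most $e$.

\begin{thm} \label{t:family}
Fix $r,d,c,e \geq 1$. The family of all extensions of an $(r,d)$-tame group by a group in $\NN_{c,e}$ is equationally Noetherian.
\end{thm}

\begin{cor} \label{c:appl} ~
\begin{enumerate}
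\item Every ascending HNN-extension of a finitely generated linear group is equationally Noetherian.
\item The family of all (locally free)-by-abelian groups is equationally Noetherian. Hence, in any sequence of epimorphisms $G_1 \to G_2 \to \cdots$ between finitely generated groups of this family, all but finitely many are isomorphisms.
\item Every extension of a finitely generated free group by a virtually polycyclic group is equationally Noetherian.
\item If the fundamental group of a graph of groups has a homomorphism to a virtually nilpotent group that is injective on the vertex groups, then it is equationally Noetherian.
\end{enumerate}
\end{cor}

Each of (i)--(iii) contains the theorem of \cite{kv}, and (ii) shows that the finite subsystem can be chosen independently of the rank and the monodromy. Part (iv) needs no acylindricity, in contrast to \cite[Theorem 1.9]{val}. We prove Theorems~\ref{t:main} and~\ref{t:family} and Corollary~\ref{c:appl} in Section~\ref{s:ext}.

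\subsection{Semilinear groups}

Although the groups above need not be linear, they have many \emph{semilinear} representations. If $P$ acts on a field $K$, then it acts entrywise on $GL_r(K)$, and we may form $GL_r(K) \rtimes P$.

\begin{thm} \label{t:semi}
Fix $r,c,e \geq 1$. The family of all groups $GL_r(K) \rtimes P$, where $P \in \NN_{c,e}$ and $K$ is a field with an action of $P$, is equationally Noetherian.
\end{thm}

Fields cannot be replaced by commutative rings here, as they can when $P$ is trivial \cite[Corollary 1.2]{val}, since $GL_2(\F_2^{\Z}) \rtimes \Z$ contains $S_3 \wr \Z$.

Equations in semilinear groups are difference equations. The role of Hilbert's theorem is therefore taken by the next result, in which $Q$ acts by permuting the variables.

\begin{thm} \label{t:basis}
Let $Q$ be a virtually polycyclic group, $Y$ a finite set, and $R$ the polynomial ring $\Z[qy \mid q \in Q,\ y \in Y]$. Every subset $S \subseteq R$ has a finite subset $S_0$ such that each $Q$-invariant prime ideal containing $S_0$ contains $S$.
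\end{thm}

For $Q = \Z$ this follows from the basis theorem of J.~F.~Ritt and H.~W.~Raudenbush \cite{rr}, and the case $Q = \Z^m$ is also classical \cite[Theorem 2.5.11]{levin}. Differential algebra has been used in a similar spirit to study equations over non-associative algebras \cite{mmu}. We prove Theorem~\ref{t:basis} in Section~\ref{s:basis}, and Theorem~\ref{t:semi} in Section~\ref{s:semi}.

\subsection{The counterexamples} \label{ss:intro-ex}

In view of \cite[Theorem 1.3]{val}, one would expect every tame-by-polycyclic group to be equationally Noetherian. However, the proof in \cite[Section 3]{val} uses the assertion that all homomorphisms from $F_n$ to a given polycyclic group $P$ factor through a single polycyclic quotient of $F_n$. This is false unless $P$ is virtually nilpotent (Lemma~\ref{l:section}). We show that the conclusion itself contradicts a standard conjecture.

\emph{Hypothesis H} \cite{ss} is the following statement. Let $f_1,\ldots,f_m \in \Z[Y]$ be irreducible over $\mathbb{Q}$ with positive leading coefficients, and suppose that no prime divides $f_1(y) \cdots f_m(y)$ for all $y \in \Z$. Then $f_1(y),\ldots,f_m(y)$ are simultaneously prime for infinitely many positive integers $y$.

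\begin{thm} \label{t:sharp}
Let $P$ be a finitely generated group that is soluble or linear. If Hypothesis~H holds, then the following are equivalent:
\begin{enumerate}
\item $P$ is virtually nilpotent;
\item every extension of a tame group by $P$ is equationally Noetherian;
\item every split extension of an abelian group by $P$ is equationally Noetherian.
\end{enumerate}
\end{thm}

Hypothesis~H is used only for (iii)~$\Rightarrow$~(i) with $P$ virtually polycyclic, and we have not been able to remove it. Everything else in the paper is unconditional. The groups constructed for that implication are not finitely generated. Our results therefore do not decide whether all \emph{finitely generated} abelian-by-polycyclic groups are equationally Noetherian, nor whether all (finitely generated linear)-by-polycyclic groups are.

Two further examples limit the possible improvements of Theorem~\ref{t:main}(i).

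\begin{prop} \label{p:ex} ~
\begin{enumerate}
\item There is a $3$-generator group $N \rtimes \Z$, with $N$ linear, that is not equationally Noetherian.
\item For every prime $p$ there is a group $N \rtimes P$, with $N$ finitely presented and linear and $P$ finitely presented and metabelian, that is virtually residually a finite $p$-group but is not equationally Noetherian.
\end{enumerate}
\end{prop}

The group in (ii) is finitely presented, so it complements the finitely generated residually finite examples of \cite[Proposition 1.6]{val}. We prove Theorem~\ref{t:sharp} and Proposition~\ref{p:ex} in Section~\ref{s:ex}.

\section{A basis theorem for polycyclic groups} \label{s:basis}

Here we prove Theorem~\ref{t:basis}. As in P.~Hall's proof that polycyclic group rings are Noetherian \cite{hall}, we climb a polycyclic series. To make the induction work we carry a flatness statement along.

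Rings in this section are commutative and unital. A \emph{$Q$-domain} is an integral domain with an action of the group $Q$. For a $Q$-domain $A$ and a finite set $Y$, let $A\{Y\}_Q$ be the polynomial ring over $A$ in the variables $qy$ ($q \in Q$, $y \in Y$), with $Q$ acting on both coefficients and variables. A subscript $Qf$ means that all elements of the orbit of $f$ have been inverted.

Let $A \subseteq B$ be $Q$-domains, and let $\pi \colon A\{Y\}_Q \to B$ be a $Q$-equivariant surjection of $A$-algebras. A \emph{generic presentation} of $\pi$ is a pair $(E,f)$, with $E \subseteq \ker\pi$ finite and $f \in A\{Y\}_Q \setminus \ker\pi$, such that
\begin{enumerate}[label=(\alph*)]
\item \label{ga} the set $QE$ generates the kernel of $(A\{Y\}_Q)_{Qf} \to B_{Qf}$ as an ideal; and
\item \label{gb} $B_{Qf}$ is flat over $A$.
\end{enumerate}
Both conditions persist if we enlarge $E$ within $\ker\pi$, or multiply $f$ by an element outside $\ker\pi$.

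\begin{prop} \label{p:generic}
If $Q$ is virtually polycyclic, then every such $\pi$ has a generic presentation.
\end{prop}

\begin{proof}
Put $R = A\{Y\}_Q$ and $\pp = \ker\pi$. We use induction on the length of a subnormal series of $Q$ whose factors are finite or infinite cyclic.

Suppose first that $Q$ is trivial, and let $K$ be the field of fractions of $A$. Choose a finite Gr\"obner basis $E \subseteq \pp$ of $\pp K[Y]$, and let $f \in A$ be the product of its leading coefficients. Division by $E$ can be carried out in $A_f[Y]$, so the standard monomials span $A_f[Y]/(E)$ over $A_f$. They are linearly independent in $K[Y]/\pp K[Y] = K \otimes_A B$. Hence $A_f[Y]/(E) \to B_f$ is an isomorphism of free $A_f$-modules, as required.

Now let $H \lhd Q$ be the next term of the series. If $Q/H$ is finite, with transversal $T$, then $R = A\{TY\}_H$, and a generic presentation with respect to $H$ is also one with respect to $Q$. So assume that $Q/H$ is infinite cyclic, generated by $tH$.

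For an interval $I \subseteq \Z$, let $R_I$ be the $A$-subalgebra of $R$ generated by the sets $Ht^iY$, $i \in I$, and let $B_I = \pi(R_I)$. These are $H$-domains, and $tR_I = R_{I+1}$. For $1 \leq k \leq \infty$, put $C_k = B_{[-k,-1]}$ and consider the natural surjection
\[
\pi_k \colon C_k\{Y\}_H \to B_{[-k,0]}.
\]
By induction $\pi_\infty$ has a generic presentation $(E,f)$ with respect to $H$. Its coefficients lie in $C_m$ for some finite $m$. The map $\pi_m$ is a restriction of $\pi_\infty$, and it too has a generic presentation. Combining the two, we may assume that $(E,f)$ is a generic presentation of both $\pi_m$ and $\pi_\infty$.

We claim that $(E,f)$ is then a generic presentation of $\pi_k$ for every $k \geq m$. Indeed, let
\[
D_k = (C_k\{Y\}_H)_{Hf} \big/ (HE) = C_k \otimes_{C_m} D_m.
\]
As $D_m$ is flat over $C_m$, the algebra $D_k$ is flat over $C_k$, and the inclusion $C_k \subseteq C_\infty$ induces an injection $D_k \to D_\infty \subseteq B_{Hf}$. The image of this injection is $(B_{[-k,0]})_{Hf}$, which proves the claim.

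Lift $E$ and $f$ to $R_{[-m,0]}$, keeping the notation. Let $(E',f')$ be a generic presentation, with respect to $H$, of the surjection of $A$-algebras $R_{[0,m-1]} \to B_{[0,m-1]}$. We will show that $(E \cup E', ff')$ is a generic presentation of $\pi$.

For $k \geq m-1$, let $U_k \subseteq R_{[0,k]}$ be the multiplicative set generated by $Hf'$ and the sets $Ht^if$, $m \leq i \leq k$. Then
\begin{itemize}
\item[$(*)$] $U_k^{-1}B_{[0,k]}$ is flat over $A$, and is the quotient of $U_k^{-1}R_{[0,k]}$ by the ideal generated by $HE'$ and the sets $Ht^iE$, $m \leq i \leq k$.
\end{itemize}
For $k = m-1$ this is the choice of $(E',f')$. For $k \geq m$, apply $t^k$ to the claim above. It shows that $(B_{[0,k]})_{Ht^kf}$ is flat over $B_{[0,k-1]}$, and is obtained from that ring by adjoining the variables $Ht^kY$, inverting $Ht^kf$ and imposing the relations $Ht^kE$. Localising at $U_{k-1}$, we deduce $(*)$ for $k$ from $(*)$ for $k-1$.

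Every element of $\pp$ has a translate under a power of $t$ that lies in some $R_{[0,k]}$. The ideal of $R_{Q(ff')}$ generated by $Q(E \cup E')$ is $Q$-invariant, so by $(*)$ it contains $\pp$. This gives \ref{ga}.

For \ref{gb}, let $U$ be the multiplicative set generated by $Qf \cup Qf'$. The ring $L_k = (U \cap R_{[0,k]})^{-1}B_{[0,k]}$ is a localisation of $U_k^{-1}B_{[0,k]}$, so it is flat over $A$. Since $tA = A$, the ring $t^{-k}L_{2k}$ is flat over $A$ as well. These rings form an ascending chain with union $U^{-1}B = B_{Q(ff')}$, which is therefore flat over $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:basis}]
The ring $R$ is countable, so write $S = \{s_1,s_2,\ldots\}$. If the theorem fails, then for each $j$ there is an invariant prime $\pp_j$ that contains $s_1,\ldots,s_j$ but does not contain $S$. Fix a non-principal ultrafilter $\omega$, and let $\pp$ be the set of elements that lie in $\pp_j$ for $\omega$-almost all $j$. Then $\pp$ is an invariant prime containing $S$.

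Apply Proposition~\ref{p:generic} with $A = \Z/(\pp \cap \Z)$ and $B = R/\pp$. Lift the resulting pair $(E,f)$ to $R$, and add a generator of $\pp \cap \Z$ to $E$. Then for every $s \in \pp$ there is a product $u$ of $Q$-translates of $f$ such that $us$ lies in the ideal generated by $QE$. As $E \subseteq \pp$ is finite and $f \notin \pp$, some $\pp_j$ contains $E$ but not $f$. Since $\pp_j$ is prime and invariant, it follows that $S \subseteq \pp \subseteq \pp_j$, a contradiction.
\end{proof}

\section{Semilinear groups} \label{s:semi}

We now deduce Theorem~\ref{t:semi}. Let $F_n(e)$ be the intersection of all normal subgroups of index at most $e$ in $F_n$. It has finite index, so it is free of finite rank. Put
\begin{equation} \label{e:Q}
W = \gamma_{c+1}\big(F_n(e)\big), \qquad Q = F_n/W.
\end{equation}
The group $Q$ is finitely generated and virtually nilpotent, hence virtually polycyclic. Every homomorphism from $F_n$ to a group in $\NN_{c,e}$ factors through $Q$. This is the only use we make of nilpotence.

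\begin{proof}[Proof of Theorem~\ref{t:semi}]
Let $S \subseteq F_n$, and write $\overline{s}$ for the image in $Q$ of $s \in F_n$. For each of the $2n$ letters $w \in \{X_1^{\pm1},\ldots,X_n^{\pm1}\}$ take an $r \times r$ matrix $M_w$ of distinct variables. Let $Y$ be the set of these $2nr^2$ variables, and let $R = \Z\{Y\}_Q$. For a reduced word $s = w_1 \cdots w_k$, define a matrix over $R$ by
\[
M_s = M_{w_1} \cdot (\overline{w_1}\,M_{w_2}) \cdots (\overline{w_1 \cdots w_{k-1}}\,M_{w_k}).
\]
Choose a finite subset $S_0 \subseteq S$ such that
\begin{enumerate}[label=(\alph*)]
\item the images of $S_0$ and $S$ generate the same subgroup of $Q$; and
\item an invariant prime of $R$ that contains the entries of $M_s-I$ for all $s \in S_0$ contains them for all $s \in S$.
\end{enumerate}
This is possible because subgroups of $Q$ are finitely generated, and by Theorem~\ref{t:basis}.

Let $\varphi \colon F_n \to GL_r(K) \rtimes P$ be a homomorphism to a group in the family. It induces a homomorphism $\psi \colon Q \to P$, through which $Q$ acts on $K$. Let $\theta \colon R \to K$ be the $Q$-equivariant ring homomorphism that sends each $M_w$ to the matrix part of $\varphi(w)$. Then $\ker\theta$ is an invariant prime. The multiplication rule $(M,p)(M',p') = (M \cdot pM',pp')$ gives
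\[
\varphi(s) = \big(\theta(M_s),\psi(\overline{s})\big) \qquad \text{for all } s \in F_n.
\]
By (a) and (b), if $\varphi$ kills $S_0$ then it kills $S$.
\end{proof}

\section{Extensions of tame groups} \label{s:ext}

In this section we prove Theorems~\ref{t:main} and~\ref{t:family} and Corollary~\ref{c:appl}. We begin with the examples of tame groups.

\begin{lem} \label{l:tame} ~
\begin{enumerate}
\item Abelian groups and finitely generated linear groups are tame.
\item A directed union of subgroups that are $(r,d)$-tame over $k$ is $(r,d)$-tame over $k$.
\item Locally free groups are $(2,1)$-tame over $\mathbb{C}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) An abelian group is $(1,1)$-tame, since $\OO_1(N) = k$ and \ref{T2} is vacuous. A finitely generated linear group $N$ embeds in some $SL_r(k)$ with $k$ algebraically closed, which gives \ref{T2}. The $k$-algebra $\OO_r(N)$ is finitely generated, so it has finitely many minimal primes.

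(ii) If $N$ is the directed union of the $N_\lambda$, then $\OO_r(N) = \varinjlim \OO_r(N_\lambda)$. A failure of \ref{T2} for $N$ would thus already occur for some $N_\lambda$.

Suppose that $\OO_r(N)$ has distinct minimal primes $\qq_0,\ldots,\qq_d$. For $i \neq j$ no prime is contained in $\qq_i \cap \qq_j$, so the multiplicative set generated by the complements of $\qq_i$ and $\qq_j$ contains $0$. That is, there are $a_{ij} \notin \qq_i$ and $a_{ji} \notin \qq_j$ with $a_{ij}a_{ji} = 0$. The elements $a_i = \prod_{j \neq i} a_{ij}$ are not nilpotent, and their pairwise products vanish. They have preimages with the same properties in some $\OO_r(N_\lambda)$. Each preimage lies outside some minimal prime, and no prime omits two of them. This contradicts \ref{T1} for $N_\lambda$.

(iii) The group $F_m$ embeds in $SL_2(\mathbb{C})$, and $\OO_2(F_m) = \mathbb{C}[SL_2]^{\otimes m}$ is a domain. Now apply (ii).
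\end{proof}

Letting automorphisms of $N$ act on a variety of representations is a familiar way to prove residual finiteness \cite{bl,bs}. We use the action on the function fields of its components. To handle non-split extensions we first enlarge the variety, in the manner of the Kaloujnine--Krasner embedding.

\begin{prop} \label{p:embed}
Let $N \unlhd G$ be $(r,d)$-tame. There are a normal subgroup $G_0 \supseteq N$ of index at most $d!$ in $G$, and fields $K_1,\ldots,K_m$ with actions of $P_0 = G_0/N$, such that $G_0$ embeds in
\[
G_0/[N,N] \times \prod_{i=1}^m \big(GL_r(K_i) \rtimes P_0\big).
\]
\end{prop}

\begin{proof}
Let $P = G/N$, and write $\overline{g} = gN$. For a commutative $k$-algebra $B$, let $Z(B)$ be the set of maps $z \colon P \times G \to SL_r(B)$ satisfying
\begin{equation} \label{e:cocycle}
z(p,gh) = z(p,g)\,z(p\overline{g},h) \qquad (p \in P,\ g,h \in G).
\end{equation}
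Choose a section $\sigma \colon P \to G$ with $\sigma(1) = 1$. To $z \in Z(B)$ associate the representation $\tau = z(1,\cdot)|_N$ of $N$ and the matrices $u_p = z(1,\sigma(p))$; note that $u_1 = I$. By \eqref{e:cocycle},
\[
z(p,g) = u_p^{-1}\;\tau\big(\sigma(p)\,g\,\sigma(p\overline{g})^{-1}\big)\;u_{p\overline{g}}.
\]
Conversely, for any representation $\tau \colon N \to SL_r(B)$ and any $u_p \in SL_r(B)$ with $u_1 = I$, this formula defines an element of $Z(B)$ whose associated data are $\tau$ and $(u_p)$. Hence the functor $Z$ is represented by the $k$-algebra
\[
\mathcal{Z} = \OO_r(N) \otimes_k D, \qquad \text{where } D = \bigotimes_{p \in P \setminus \{1\}} k[SL_r].
\]
From now on $z \in Z(\mathcal{Z})$ denotes the universal element. For $q \in P$ the map $(p,g) \mapsto z(qp,g)$ again satisfies \eqref{e:cocycle}. So $P$ acts on $\mathcal{Z}$ by $k$-algebra automorphisms, with $q \cdot z(p,g) = z(qp,g)$.

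Let $\qq_1,\ldots,\qq_m$ be the minimal primes of $\OO_r(N)$, where $m \leq d$. A tensor product of domains over an algebraically closed field is a domain, so each ideal $\qq_i \otimes D$ of $\mathcal{Z}$ is prime. These ideals are pairwise incomparable, and every prime of $\mathcal{Z}$ contains one of them. They are therefore the minimal primes of $\mathcal{Z}$, and $P$ permutes them. Let $P_0 = G_0/N$ be the kernel of this permutation action. Then $P_0$ acts on the field of fractions $K_i$ of $\mathcal{Z}/(\qq_i \otimes D)$.

Equation \eqref{e:cocycle} gives $z(1,gh) = z(1,g) \cdot \overline{g}\,z(1,h)$. Thus $g \mapsto (z(1,g),\overline{g})$ defines a homomorphism $G_0 \to GL_r(K_i) \rtimes P_0$ for each $i$. If $x$ is killed by all of these, then $x \in N$ and the entries of $\rho(x)-I$ lie in every $\qq_i$, so they are nilpotent. If also $x \in [N,N]$, then $x = 1$ by \ref{T2}.
\end{proof}

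To return from $G_0$ to $G$ we need the version for families of \cite[Theorem 1]{bmro}.

\begin{lem} \label{l:fi}
Let $\mathcal{G}_0$ be an equationally Noetherian family, and let $m \geq 1$. The groups with a normal subgroup of index at most $m$ belonging to $\mathcal{G}_0$ form an equationally Noetherian family.
\end{lem}

\begin{proof}
Let $S \subseteq F_n$ and $U = \langle S \rangle \cap F_n(m)$. Since $F_n(m)$ is free of finite rank, there is a finite set $E \subseteq U$ such that any homomorphism from $F_n(m)$ to a member of $\mathcal{G}_0$ that kills $E$ also kills $U$. Let $T$ be a finite transversal for $U$ in $\langle S \rangle$, and choose a finite $S_0 \subseteq S$ with $E \cup T \subseteq \langle S_0 \rangle$. If $G_0 \in \mathcal{G}_0$ is normal of index at most $m$ in $G$, then any $\varphi \colon F_n \to G$ maps $F_n(m)$ into $G_0$. So if $\varphi$ kills $S_0$, it kills $U$ and $T$, and hence $S$.
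\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:family} and~\ref{t:main}]
Let $W$ be as in \eqref{e:Q}. Every homomorphism from $F_n$ to an extension of an abelian group by a member of $\NN_{c,e}$ factors through $F_n/[W,W]$. This group is a finitely generated extension of an abelian group by a virtually polycyclic one, so it satisfies the maximal condition on normal subgroups \cite{hall}. Any $S \subseteq F_n$ therefore has the same normal closure in it as some finite $S_0 \subseteq S$. Hence these extensions form an equationally Noetherian family. (Hall's finiteness theorem is also the basis of the argument in \cite{val}.)

The union of this family with the one in Theorem~\ref{t:semi} is equationally Noetherian. So is the family $\mathcal{G}_0$ of all subgroups of direct products of its members, because equations can be checked one coordinate at a time. As $\NN_{c,e}$ is closed under taking subgroups, Theorem~\ref{t:family} follows from Proposition~\ref{p:embed} and Lemma~\ref{l:fi}. Theorem~\ref{t:main} then follows from Lemma~\ref{l:tame}.
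\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:appl}]
(i) An ascending HNN-extension of $L$ is an extension by $\Z$ of an ascending union of copies of $L$.

(ii) The first assertion follows from Theorem~\ref{t:family} and Lemma~\ref{l:tame}(iii). For the second, fix a surjection $F_n \to G_1$, and let $S$ be the union of the kernels of the induced maps $F_n \to G_i$. For large $i$ the $i$-th kernel contains the finite subsystem $S_0$, and so it equals $S$.

(iii) Let $N$ be the free kernel of $G$. Virtually polycyclic groups are linear, so $G/N$ is equationally Noetherian, and we may assume that $N$ is not cyclic. Then $N$ has trivial centre, so $G$ embeds in $G/N \times G/C_G(N)$. The second factor is an extension of $N$ by a virtually soluble subgroup of $\mathrm{Out}(N)$. Such subgroups are virtually abelian \cite{bfh}, so Theorem~\ref{t:main} applies to that factor.

(iv) The kernel of the homomorphism acts freely on the Bass--Serre tree, so it is free.
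\end{proof}

\section{The counterexamples} \label{s:ex}

It remains to prove Theorem~\ref{t:sharp} and Proposition~\ref{p:ex}. In each case we give a sequence of equations such that every finite initial segment has a solution that does not solve the whole sequence.

\subsection{Abelian-by-polycyclic but not equationally Noetherian, assuming Hypothesis H}

The first lemma isolates the feature of non-nilpotent polycyclic groups that we exploit. It does not use Hypothesis~H, and its last sentence identifies the gap in \cite[Section 3]{val}.

\begin{lem} \label{l:section}
Let $P$ be virtually polycyclic but not virtually nilpotent. There are an algebraic unit $u$ that is not a root of unity, an element $t \in P$, a subgroup $L \leq P$ normalised by $t$, and a surjective homomorphism $\lambda \colon L \to (\Z[u],+)$ with $\lambda(txt^{-1}) = u\lambda(x)$ for all $x \in L$. Consequently, the homomorphisms $F_2 \to P$ do not all factor through one virtually polycyclic quotient of $F_2$.
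\end{lem}

\begin{proof}
Some finite-index subgroup $P'$ of $P$ has a normal series with free abelian factors of finite rank. Suppose that all eigenvalues of elements of $P'$ on these factors are roots of unity. A root of unity congruent to $1$ modulo $3$ equals $1$, so the finite-index subgroup acting trivially on all factors modulo $3$ acts unipotently. By Kolchin's theorem this subgroup is nilpotent, a contradiction.

Thus some $t \in P'$ has an eigenvalue $u$ on a factor $L_1/L_2$ that is not a root of unity. It is an algebraic unit, so $u^{-1} \in \Z[u]$. Take a non-zero element of $L_1/L_2$ killed by the minimal polynomial of $u$, evaluated at $t$. It generates a $\Z[t^{\pm1}]$-submodule $L/L_2 \cong \Z[u]$, which gives $L$ and $\lambda$.

Choose $x \in L$ with $\lambda(x) = 1$. Suppose that the homomorphisms $F_2(X,T) \to P$ given by $X \mapsto x$, $T \mapsto t^k$ ($k \geq 0$) all factor through a quotient $Q$. The subgroup of $Q$ generated by the elements $T^iXT^{-i}$, $i \geq 0$, then maps to $\prod_{k \geq 0} \Z[u]$, with these elements going to the linearly independent sequences $(u^{ik})_k$. This subgroup is not finitely generated, so $Q$ is not virtually polycyclic.
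\end{proof}

We will solve our equations one at a time in a tower of finite fields, using a standard estimate.

\begin{lem} \label{l:gauss}
Let $K$ be a field with $q$ elements, and let $\mu \leq K^\times$ satisfy $|\mu|^7 > q^{9/2}$. For all $\alpha_1,\ldots,\alpha_7 \in K^\times$ and $\beta \in K$, there are $\zeta_1,\ldots,\zeta_7 \in \mu$ with $\sum_m \alpha_m\zeta_m = \beta$.
\end{lem}

\begin{proof}
If $\psi$ is a non-trivial additive character of $K$, then $\sum_{\zeta \in \mu} \psi(\zeta)$ is the average of the Gauss sums of $\psi$ over the characters of $K^\times/\mu$. Its absolute value is therefore at most $\sqrt{q}$. Summing over all additive characters, the number of solutions is
\[
\frac1q \sum_\psi \psi(-\beta) \prod_{m=1}^7 \sum_{\zeta \in \mu} \psi(\alpha_m\zeta) \;\geq\; \frac{|\mu|^7}{q} - q^{7/2} \;>\; 0. \qedhere
\]
\end{proof}

Hypothesis~H supplies the tower.

\begin{lem} \label{l:H}
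Assume Hypothesis~H. Let $u$ be an algebraic unit that is not a root of unity, and let $j \geq 1$. There are finite fields $K_1 \supset \cdots \supset K_j$, maximal ideals $\mm_1,\ldots,\mm_j$ of $\Z[u]$ with residue characteristics $r_1,\ldots,r_j$, and integers $a,b$, such that for $1 \leq h,i \leq j$:
\begin{enumerate}
\item $r_i$ divides $|K_i|-1$, and $r_i^7 > |K_i|^{9/2}$;
\item $u^{a+hb}-1 \in \mm_i$ if and only if $h = i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $n_i = 3^{j+1-i}$, let $\Phi_i(X) = X^{2n_i/3}+X^{n_i/3}+1$ be the $n_i$-th cyclotomic polynomial, and let $\nu = [\mathbb{Q}(u):\mathbb{Q}]!$. Choose, in turn, distinct primes $c_i \equiv 1 \pmod{n_i}$ so that no two of the polynomials $\Psi_i = \Phi_i^\nu-c_i^\nu$ have a common complex root. At each step this excludes only finitely many primes. Taking resultants, we find an integer $b \geq 1$ that is divisible by $\gcd(\Psi_h(x),\Psi_i(x))$ for all $x \in \Z$ and all $h \neq i$.

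Choose $x_0 \in \Z$ having multiplicative order $n_i$ modulo $c_i$ for each $i$. Put $C = c_1 \cdots c_j$ and
\[
f_0(Y) = x_0+CY, \qquad f_i(Y) = \Phi_i(x_0+CY)/c_i \quad (1 \leq i \leq j).
\]
These polynomials have integer coefficients and are irreducible over $\mathbb{Q}$. We check that their product has no fixed prime divisor. Modulo a prime not dividing $C$, we can arrange that $f_0(y) \equiv -1$, and $\Phi_i(-1) = 1$. Modulo $c_i$, each $f_h$ with $h \neq i$ is a non-zero constant, while $f_i$ has degree one, because $x_0$ is a simple root of $\Phi_i$ modulo $c_i$.

By Hypothesis~H, there are arbitrarily large primes $p$ for which every $r_i = \Phi_i(p)/c_i$ is prime. Let $K_i = \F_{p^{n_i}}$. Then $r_i$ divides $|K_i|-1$ and $r_i > |K_i|^{2/3}/c_i$. As $14/3 > 9/2$, condition (i) holds for large $p$.

Let $\mm_i$ be a maximal ideal containing $r_i$, and let $D_i$ be the order of $u$ modulo $\mm_i$. Then $D_i$ divides $r_i^\nu-1$, which divides $\Psi_i(p)$. Hence $\gcd(D_h,D_i)$ divides $b$ for $h \neq i$, and so the congruences $a \equiv -ib \pmod{D_i}$ have a common solution $a$. The non-zero element $\prod_{D=1}^{jb}(u^D-1)$ lies in only finitely many maximal ideals, so $D_i > jb$ for all $i$ once $p$ is large. Since $a+hb \equiv (h-i)b \pmod{D_i}$, this gives (ii).
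\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
We have (i)~$\Rightarrow$~(ii)~$\Rightarrow$~(iii) by Theorem~\ref{t:family} and Lemma~\ref{l:tame}. Suppose that $P$ is not virtually nilpotent. We construct a $\Z P$-module $M$ such that $M \rtimes P$ is not equationally Noetherian.

\emph{Case 1: $P$ is not virtually polycyclic.} A soluble group with the maximal condition on subgroups is polycyclic. Using the Tits alternative in the linear case, we conclude that $P$ has a chain of subgroups $P_1 \lneq P_2 \lneq \cdots$. We now argue as in \cite[Lemma 6.2]{val}. Let $M = \bigoplus_j \Z[P/P_j]$, and let $v_j \in M$ be the trivial coset of $P_j$. Let $w_i \in F_n$ represent an element of $P_{i+1} \setminus P_i$ in terms of a fixed generating $n$-tuple of $P$. This tuple, together with $Z = v_j$, satisfies the equation $[Z,w_i]$ exactly when $i < j$.

\emph{Case 2: $P$ is virtually polycyclic.} Let $u,t,L,\lambda$ be as in Lemma~\ref{l:section}. In the variables $X_1,\ldots,X_7,T_1,T_2,Z$, define
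\[
w_{1,m} = X_m, \qquad w_{i+1,m} = (T_1T_2^i)\,w_{i,m}\,(T_1T_2^i)^{-1}\,w_{i,m}^{-1}, \qquad s_i = \prod_{m=1}^7 w_{i,m}\,Z\,w_{i,m}^{-1}.
\]
For each $j$ we find a module $M_j$, and a tuple in $M_j \rtimes P$ that satisfies $s_1,\ldots,s_{j-1}$ but not $s_j$. Then $M = \bigoplus_j M_j$ is as required.

Fix $j$ and take the data of Lemma~\ref{l:H}. Part (ii) of that lemma shows that the $\mm_i$ are distinct. It also shows that, for $h,i \leq j$, the element
\[
\gamma_i = (u^{a+b}-1)(u^{a+2b}-1) \cdots (u^{a+(i-1)b}-1)
\]
lies in $\mm_h$ if and only if $h < i$; here $\gamma_1 = 1$. Let $\mu_h \leq K_h^\times$ be the subgroup of order $r_h$. Choose a surjective homomorphism $\chi_h \colon (\Z[u],+) \to \mu_h$ that is trivial on $\mm_h$, and let $\chi = \chi_1 \cdots \chi_j \colon \Z[u] \to K_1^\times$. For all $\xi \in \Z[u]$ we then have
\begin{equation} \label{e:tri}
\chi(\gamma_i\xi) = \chi_i(\gamma_i\xi) \prod_{h>i} \chi_h(\gamma_i\xi).
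\end{equation}

We claim that there are $\xi_1,\ldots,\xi_7 \in \Z[u]$ such that
\begin{equation} \label{e:sums}
\sum_{m=1}^7 \chi(\gamma_i\xi_m) = \begin{cases} 0 & \text{if } 1 \leq i < j, \\ 1 & \text{if } i = j. \end{cases}
\end{equation}
By the Chinese remainder theorem we may choose the residues of the $\xi_m$ modulo $\mm_j,\mm_{j-1},\ldots,\mm_1$ independently, and we do so in that order. When we reach $\mm_i$, the elements $\alpha_m = \prod_{h>i} \chi_h(\gamma_i\xi_m)$ are already determined, and they lie in $K_i^\times$. Since $\gamma_i$ is invertible modulo $\mm_i$, we can make $\zeta_m = \chi_i(\gamma_i\xi_m)$ any element of $\mu_i$. By \eqref{e:tri}, the $i$-th sum in \eqref{e:sums} equals $\sum_m \alpha_m\zeta_m$, whatever the later choices. Lemma~\ref{l:gauss} lets us give it the required value, and the claim follows.

Let $x \in L$ act on $K_1$ as multiplication by $\chi(\lambda(x))$, and let $M_j = \Z P \otimes_{\Z L} K_1$. This module contains $K_1$ as a $\Z L$-submodule. Choose $x_m \in L$ with $\lambda(x_m) = \xi_m$, and substitute
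\[
X_m = x_m, \qquad T_1 = t^a, \qquad T_2 = t^b, \qquad Z = 1_{K_1} \in M_j.
\]
By induction on $i$, the value of $w_{i,m}$ lies in $L$ and is mapped by $\lambda$ to $\gamma_i\xi_m$. The value of $s_i$ is therefore $\sum_m \chi(\gamma_i\xi_m) \in K_1 \subseteq M_j$, and \eqref{e:sums} completes the proof.
\end{proof}

\subsection{Linear-by-cyclic but not equationally Noetherian}

The next group is a relative of Hall's centre-by-metabelian groups \cite{hall}. The point is to make its kernel linear, for which we use C.~Lech's recurrence sequence $(1+\theta)^n-\theta^n-1$ \cite{lech}.

\begin{proof}[Proof of Proposition~\ref{p:ex}\textup{(i)}]
Let $D$ be the set of powers $5^l$ for which $l \geq 0$ is not a perfect square, and let $\alpha = \sum_{n \geq 0} 2 \cdot 5^{-n^2-1}$. The fractional part of $5^l\alpha$ lies in $[0,\frac1{10}]$ if $5^l \in D$, and in $[\frac25,\frac12]$ otherwise. For $i \in \Z$, let $\xi_i \in \Z/10\Z$ be the residue of $\lfloor 10i\alpha \rfloor$. Then $\xi_{i+5^l}-\xi_i$ lies in $\{0,1,2\}$ if $5^l \in D$, and in $\{4,5,6\}$ otherwise. Let $\varepsilon \colon \Z/10\Z \to \{0,1\}$ be the function that vanishes exactly on $\{0,1,2\}$.

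Let $K_0 = \F_5(\theta,\eta)$ and $K = K_0(\sigma_i,\tau_i \mid i \in \Z)$ be rational function fields. For $i,k \in \Z$, put
\[
m_{ik} = \sigma_i\tau_k \left( (1+\theta)^{k-i}-\theta^{k-i}-1+\eta\,\varepsilon(\xi_k-\xi_i) \right).
\]
For $n \in \Z$, the identity $(1+\theta)^n = 1+\theta^n$ holds exactly when $n \in \{1,5,5^2,\ldots\}$. Hence $m_{ik} = 0$ if and only if $k-i \in D$.

As matrices indexed by $(i,k)$, the first three terms in the brackets have rank one and the last has rank at most ten. So $m_{ik} = a_ib_k$ for some row vectors $a_i \in \sigma_iK_0^{13}$ and column vectors $b_k \in \tau_kK_0^{13}$. These are non-zero, since $m_{ii} \neq 0$. Because of the factors $\sigma_i$ and $\tau_k$, the $a_i$ are linearly independent over $\F_5$, and the same holds for the $b_k$ and for the non-zero $m_{ik}$. Let $A$, $B$ and $C$ be the $\F_5$-spans of these three families, and let
\[
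N = \left\{ \begin{pmatrix} 1&a&c \\ 0&I&b \\ 0&0&1 \end{pmatrix} \;\middle|\; a \in A,\ b \in B,\ c \in C \right\} \leq GL_{15}(K).
\]
The vanishing of $m_{ik}$ depends only on $k-i$. Adding $1$ to all indices therefore defines linear automorphisms of $A$, $B$ and $C$. They respect the product $A \times B \to C$, and so give an automorphism $t$ of $N$.

Let $x_i,y_k \in N$ be the elements with $(a,b,c) = (a_i,0,0)$ and $(0,b_k,0)$, respectively. The group $N \rtimes \langle t \rangle$ is generated by $x_0$, $y_0$ and $t$, and $x_0$ commutes with $y_n = t^ny_0t^{-n}$ if and only if $n \in D$. Consider the equations $s_l = [X,T^{5^l}YT^{-5^l}]$, $l \geq 0$. For each $j \geq 1$, the tuple $(X,Y,T) = (x_0,y_0,t^{5^{j^2+1}})$ satisfies $s_l$ for $l < 2j$, but does not satisfy $s_{2j}$.
\end{proof}

\subsection{Finitely presented and residually finite but not equationally Noetherian}

As in \cite[Lemma 6.2]{val}, the obstruction here is a chain of centralisers coming from an infinite locally finite subgroup.

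\begin{proof}[Proof of Proposition~\ref{p:ex}\textup{(ii)}]
Let $R_0 = \F_p[\theta,\theta^{-1},(1+\theta)^{-1}]$ and $R = R_0[x]$. Let $N = E_6(R)$ be the group generated by the elementary $6 \times 6$ matrices. Let $P$ be the group of $R_0$-algebra automorphisms of $R$ of the form $x \mapsto \theta^i(1+\theta)^kx+a$, with $i,k \in \Z$ and $a \in R_0$. Put $G = N \rtimes P$.

The metabelian group $\Z[\theta,\theta^{-1},(1+\theta)^{-1}] \rtimes \Z^2$ is finitely presented, by a theorem of G.~Baumslag \cite{baumslag}. Adding one relation gives $P$, so $P$ is finitely presented. The Steinberg group $St_n(R)$ of a finitely presented ring is finitely presented for $n \geq 4$ \cite{km}. As $R$ is Noetherian of dimension two, the kernel of $St_n(R) \to E_n(R)$ is isomorphic to $K_2(R)$ for $n \geq 5$ \cite{vdk}. Homotopy invariance and the localisation sequence \cite{quillen} give $K_2(R) = K_2(R_0)$ and an exact sequence $0 = K_2(\F_p[\theta]) \to K_2(R_0) \to (\F_p^\times)^2$. Thus $K_2(R)$ is finite, and $N$ is finitely presented.

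Let $\mm$ be a maximal ideal of $R$. It has finite index, and $R$ has only finitely many ideals of that index. So the subgroup $P_0 \leq P$ that preserves $\mm$ and acts trivially on $R/\mm^2$ has finite index. It acts trivially on each $\mm^k/\mm^{k+1}$, and hence as a $p$-group on each $R/\mm^k$. Let $N_0$ be the kernel of $N \to GL_6(R/\mm)$. Then $N_0 \rtimes P_0$ has finite index in $G$, and its image in $GL_6(R/\mm^k) \rtimes \mathrm{Aut}(R/\mm^k)$ is a finite $p$-group for every $k$. These images separate its elements, because $\bigcap_k \mm^k = 0$.

Finally, define $g,h \in P$ by $g(x) = x+1$ and $h(x) = \theta x$, so that $h^{-i}gh^i$ sends $x$ to $x+\theta^i$. Let $f_j = \prod_a (x+a)$, where $a$ ranges over the polynomials in $\F_p[\theta]$ of degree less than $j$, including $0$. For $i \geq 0$, the automorphism $h^{-i}gh^i$ fixes $f_j$ if and only if $i < j$. Let $e_j \in N$ be an elementary matrix with off-diagonal entry $f_j$. Then $(Z,X,T) = (e_j,g,h)$ satisfies the equation $[Z,T^{-i}XT^i]$ exactly when $i < j$. Hence $G$ is not equationally Noetherian.
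\end{proof}

\end{document}
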